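\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cK}{\mathcal K}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Gr}{\operatorname{Gr}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\title[Brill-Noether loci with fixed determinant]{Non-emptiness of Brill-Noether loci in $M(n,L)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study bundles of arbitrary rank $n$ and prescribed determinant $L$ with $h^0\ge k$ and $h^1\ge k'$ on a curve of genus $g$, where $k,k'>n$. For $g>25n^8$ we prove that semistable bundles of this kind exist on every curve and for every $L$ whenever the expected dimension is non-negative. For a general curve and a general $L$, the locus of stable ones has a generically smooth component of the expected dimension. Neither the condition $k,k'>n$ nor a lower bound on $g$ can be omitted. When the expected dimension is negative, we obtain a lower bound for the dimension of the set of determinants which occur.
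\end{abstract}
\maketitle

\section{Introduction}

Fix a smooth complex projective curve $C$ of genus $g\ge2$, an integer $n\ge2$ and a line bundle $L$ of degree $d$. Write $M(n,d)$ for the moduli space of stable bundles of rank $n$ and degree $d$, and $M(n,L)$ for the fibre over $L$ of $\det:M(n,d)\to\Pic^d(C)$. Put
$$
B(n,d,k):=\{E\in M(n,d)\mid h^0(E)\ge k\},\qquad B(n,L,k):=B(n,d,k)\cap M(n,L),
$$
and let $\widetilde B(n,L,k)$ be the corresponding locus of semistable bundles. With
$$
k':=k-d+n(g-1),\qquad \beta:=n^2(g-1)+1-kk',
$$
the expected dimension of $B(n,d,k)$ is $\beta$, and that of $B(n,L,k)$ is
$$
\beta-g=(n^2-1)(g-1)-kk'.
$$
Serre duality interchanges $k$ and $k'$, so we may take $k\le k'$.

Existence theorems for $B(n,d,k)$, such as those of \cite{te1,me}, do not allow the determinant to be prescribed; see \cite{ne} for a survey. For prescribed determinant, Osserman \cite{o,o2} and Grzegorczyk and Newstead \cite{gn} studied special $L$ and small $k$. The best results known to us for arbitrary $L$ and $k$ concern rank $2$. Teixidor \cite{te2} found a component of $B(2,L,k)$ of the expected dimension, for general $C$ and $L$, if $g\ge kk'/2$ ($k$ even) or $g>(k+1)k'/2$ ($k$ odd). For odd $d$, Lange, Newstead and Strehl \cite[Theorem 5.3]{lns} proved by a cohomological calculation that $B(2,L,k)\ne\emptyset$ once $g$ reaches the first prime greater than
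$$
\max\left\{\frac{(k-1)(k'-1)}2,\ \frac{kk'}3+1,\ k+k'\right\}.
$$
Both bounds are close to $kk'/2$, while the expected one is $kk'/3+1$.

We reach the expected bound in every rank. In Section \ref{main} we prove the following two statements.\\

\noindent{\bf Theorem \ref{thmrank}}. {\it Suppose $n<k\le k'$ and $\min\{g,\beta\}>5n^3k$. On a general curve, $B(n,d,k)$ has a generically smooth component of dimension $\beta$ whose image in $\Pic^d(C)$ has dimension $\min\{g,\beta\}$.}\\

\noindent{\bf Theorem \ref{thmmain}}. {\it Suppose $n<k\le k'$ and
$$
(n^2-1)(g-1)\ge kk'.
$$
Suppose also $g>5n^3k$; this is automatic if $g>25n^8$ or $k'\ge5n^5$. Then $\widetilde B(n,L,k)\ne\emptyset$ for every $C$ and every $L$ of degree $d$. For general $C$ and $L$, the locus $B(n,L,k)$ has a generically smooth component of dimension $\beta-g$.}\\

For each rank, the hypothesis $g>5n^3k$ therefore excludes only finitely many triples $(g,d,k)$. In the situation of \cite{lns} it can be dropped (Proposition \ref{ranktwo}). For $5n^3k<\beta<g$ we show that, on any curve, every subvariety of $\Pic^d(C)$ of dimension $g-\beta$ contains an $L$ with $\widetilde B(n,L,k)\ne\emptyset$ (Corollary \ref{corsub}).

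The proof is by smoothing. Bundles on reducible curves with elliptic components were used for such problems in \cite{te1,te2}, and the idea of raising the genus by attaching a curve at many points is due to Sernesi \cite{se}. We attach elliptic curves to each other at many points. The condition of having $k$ sections is then linear in the gluing matrices, and the task is to show that the determinants of these matrices can be prescribed. Section \ref{prelim} makes this reduction. In Section \ref{detmap} we compute the differential of the resulting determinant map at a special point, and in Section \ref{blocks} we solve the counting problem which this raises.

Section \ref{small} shows that the hypothesis $k>n$ is needed, that some lower bound on $g$ growing with $n$ is needed, and that the inequality $\beta\ge g$ is necessary for $k=n+1$ and general $(C,L)$. We do not prove its necessity for larger $k$, and we make no claim about the virtual fundamental class. The constant $5n^3$ is not meant to be optimal.

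Vector bundles have rank $n$ unless stated otherwise, and throughout
$$
m:=n^2-1.
$$

\section{Preliminaries}\label{prelim}

We use the following facts about an elliptic curve \cite{at,tu}. The bundles of given rank and degree form an irreducible family. The general one is semistable, and stable if rank and degree are coprime. A semistable bundle has $H^1=0$ if its degree is positive, and is generated by its sections if its degree exceeds $n$. If $F$ is stable, the bundle $\ad F$ of traceless endomorphisms has no cohomology.

Let $E$ be a bundle on a nodal curve $X$. We call $(h^0(E),h^1(E))$ its \emph{type}. Let
$$
\Theta:H^1(\End E)\longrightarrow\Hom(H^0(E),H^1(E))
$$
be the cup product map, and $\theta$ its restriction to $H^1(\ad E)$. The kernel of $\Theta$ consists of the first order deformations to which all sections extend. If $\Theta$ is surjective, then $\theta$ and the trace map $\ker\Theta\to H^1(\cO_X)$ have the same kernel and isomorphic cokernels.

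We call $(X,E)$ a \emph{model} if $X$ is connected with smooth elliptic components, $E$ is semistable on each of them and stable on at least one, and $\Theta$ is surjective. The genus of $X$ is then one more than its number of nodes. Moreover $H^0(\ad E)=0$, because an endomorphism of a semistable bundle which vanishes at a point is zero. Replacing $E$ by $\omega_X\otimes E^*$ gives a model of the opposite type and does not affect the injectivity or surjectivity of $\theta$.

\begin{lem}\label{smooth}
Suppose there is a model of genus $g\ge2$ and type $(k,k')$ for which $\theta$ is surjective (resp.\ injective). Then, on a general curve of genus $g$, the locus $B(n,d,k)$ has a generically smooth component of dimension $\beta$ on which $\det$ is generically submersive (resp.\ immersive).
\end{lem}

\begin{proof}
Deformations of $(X,E)$ are unobstructed. As $\Theta$ is surjective, the locus $h^0\ge k$ in a versal deformation has codimension $kk'$ and is smooth over the deformation space of $X$. The assumption on $\theta$ is open along this locus, and the trace is the differential of $\det$.

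It remains to show that nearby bundles on smooth curves are stable. Otherwise a destabilising subbundle would specialise to a subsheaf $M\subset E$ having the same rank $r$ on all components, with $0<r<n$ and $\chi(M)/r\ge\chi(E)/n$. Let $M_i\subset E_i$ be the subbundles which it generates on the components, and let $\delta$ be the number of nodes. Each node imposes at least $r$ conditions on $\bigoplus M_i$. So
$$
\frac{\chi(M)}r\le\sum\frac{\chi(M_i)}r-\delta<\sum\frac{\chi(E_i)}n-\delta=\frac{\chi(E)}n,
$$
a contradiction.
\end{proof}

Let $V$ and $W$ be vector spaces of dimensions $a$ and $b$. A \emph{configuration} is a list of $N$ pairs of $n$-dimensional subspaces $U_\lambda\subset V^*$, $U'_\lambda\subset W^*$. It defines maps
$$
\sigma:\bigoplus_\lambda U_\lambda\otimes U'_\lambda\to V^*\otimes W^*,\qquad (G_\lambda)\mapsto\sum G_\lambda,
$$
$$
\Delta:\ker\sigma\to\CC^N,\qquad(G_\lambda)\mapsto(\det G_\lambda).
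$$
The configuration is \emph{good} if $\sigma$ is surjective, no component of $\Delta$ is identically zero, and $d\Delta$ has maximal rank at a general point. This is an open condition, invariant under $GL(V)\times GL(W)$. The \emph{excess} of the configuration is $mN-ab$; for surjective $\sigma$ it equals $\dim\ker\sigma-N$.

If a bundle $E$ is generated at a smooth point $x$, write $U(E,x)$ for the subspace $E_x^*\subset H^0(E)^*$.

Now take $(X,E)$ as above, not necessarily a model, and an elliptic curve $B$ with a stable bundle $F$ of degree $b>n$. Put $V=H^0(E)$ and $W=H^0(F)$. Choose distinct smooth points $x_1,\dots,x_N\in X$ at which $E$ is generated and distinct points $y_1,\dots,y_N\in B$. Consider the configuration $(U(E,x_\lambda),U(F,y_\lambda))$. Let $X'$ be obtained by identifying $x_\lambda$ with $y_\lambda$. The fibre of $F^*\otimes K_B(\sum y_\lambda)$ at $y_\lambda$ is $F^*_{y_\lambda}$, via the residue. So any $G\in\ker\sigma$ with invertible components glues this bundle to $E$, giving a bundle $E'$ on $X'$.

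\begin{lem}\label{glue}
We have $H^0(E')=V$ and an exact sequence
\begin{equation}\label{hone}
0\to W^*\to H^1(E')\to H^1(E)\to0.
\end{equation}
If $\Theta$ and $\sigma$ are surjective, so is the map $\Theta'$ of $E'$. Suppose moreover that the configuration is good and $G$ is general. If $\theta$ is surjective and the excess is $\ge0$, then $\theta'$ is surjective. If $\theta$ is injective and the excess is $\le0$, then $\theta'$ is injective.
\end{lem}

\begin{proof}
The coboundary $V\to W^*$ of the sequence $0\to F^*\otimes K_B\to E'\to E\to0$ is $\pm\sigma(G)=0$. This gives the first assertion.

Since $H^1(\ad F)=0$, we have an exact sequence
$$
\bigoplus(\ad F)_{y_\lambda}\to H^1(\ad E')\to H^1(\ad E)\to0,
$$
whose first term accounts for variations of the $G_\lambda$ with fixed determinants. It maps to the sequence obtained by applying $\Hom(V,-)$ to \eqref{hone}. The second and third vertical maps are $\theta'$ and $\theta$. The first is, up to sign, the restriction of $\sigma$ to these variations, and its kernel and cokernel are those of $d\Delta$. A diagram chase gives the assertions on $\theta'$. The same argument with arbitrary variations of the $G_\lambda$ gives the surjectivity of $\Theta'$.
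\end{proof}

We shall need one degenerate elliptic curve. Let $a>n$ and let $V^*$ have a basis $e_j$, $j\in\ZZ/a$. For $S\subset\ZZ/a$ let $U_S$ be spanned by the $e_j$ with $j\in S$, and put
$$
I_i:=\{i,i+1,\dots,i+n-1\}.
$$
Let $A_0$ be a cycle of $2a$ rational curves $R_i,R'_i$. Map it to $\Gr(n,V^*)$ by contracting $R_i$ to the point $U_{I_i}$ and sending $R'_i$ isomorphically to the line joining $U_{I_i}$ and $U_{I_{i+1}}$. Let $E_0$ be the pullback of the dual tautological bundle. A section of $E_0$ is a collection of linear forms on the spaces $U_{I_i}+U_{I_{i+1}}$ such that consecutive forms agree on the $U_{I_i}$. So $H^0(E_0)=V$, and $H^1(E_0)=0$ by Riemann-Roch. The general deformation of $(A_0,E_0)$ is an elliptic curve with a semistable bundle of degree $a$, and all sections extend to it.

\section{The determinant map}\label{detmap}

In this section $F$ is a stable bundle of degree
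$$
b=nt-1>n
$$
on an elliptic curve $B$, and we trivialise $K_B$. To a list $S_1,\dots,S_N$ of $n$-element subsets of $\ZZ/a$ and points $y_\lambda\in B$ we attach the configuration $(U_{S_\lambda},U(F,y_\lambda))$.

\begin{lem}\label{indep}
Let $P_1,\dots,P_n$ be pairwise non-isomorphic line bundles of degree $t$, and let $v_j$ be a non-zero section of $F^*\otimes P_j$. Then $v_1\wedge\dots\wedge v_n$ vanishes only at the point $z$ with $\cO(z)\simeq\det F^*\otimes P_1\otimes\dots\otimes P_n$.
\end{lem}

\begin{proof}
The image of $\bigoplus P_j^{-1}\to F^*$ has slope $\ge-t$. Suppose its rank is less than $n$. As $F^*$ is stable of slope $-t+1/n$, the image has slope exactly $-t$. Then so has the kernel, which is therefore a sum of some of the $P_j^{-1}$. This contradicts $v_j\ne0$. Hence the wedge product is a non-zero section of the stated line bundle, which has degree $1$.
\end{proof}

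When $a\ge n+2$, put
$$
I'_i:=\{i,\dots,i+n-2,\ i+n\}.
$$
These sets are not used when $a=n+1$. A \emph{fan} with centre $c\in\ZZ/a$ is a list of $n$ sets, consisting of $I_{c-n+1},\dots,I_{c-1}$ and one of $I_c,I'_c$. All of them contain $c$. A \emph{standard list} consists of one set $J_i\in\{I_i,I'_i\}$ for each $i$, together with $x_c\ge0$ fans with centre $c$ for each $c$. A list is \emph{admissible} if
\begin{itemize}
\item[(a)] it arises from a standard list either by deleting some members of fans or by adding some $n$-element sets;
\item[(b)] each $j\in\ZZ/a$ belongs to exactly $t+x_j$ of its members.
\end{itemize}

\begin{prop}\label{key}
Take an admissible list, and let $B$, $F$ and the $y_\lambda$ be general.
\begin{itemize}
\item[(i)] If the characteristic functions of the $J_i$ are linearly independent, the configuration is good.
\item[(ii)] Suppose that only the sets $I_i$ occur and that no set has been added. Let the $i$-th factor of $(\CC^*)^a$ scale those coordinates of $\CC^N$ for which $S_\lambda=I_i$. Then $\sigma$ is surjective and the map
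$$
(\CC^*)^a\times\ker\sigma\to\CC^N,\qquad(\tau,G)\mapsto\tau\cdot\Delta(G),
$$
is dominant.
\end{itemize}
\end{prop}

\begin{proof}
Put $M_j:=\cO(\sum_{S_\lambda\ni j}y_\lambda)$. The map $\sigma$ is the direct sum over $j$ of the coboundary maps of the sequences
$$
0\to F^*\to F^*\otimes M_j\to\bigoplus_{S_\lambda\ni j}F^*_{y_\lambda}\to0.
$$
By (b), the stable bundle $F^*\otimes M_j$ has degree $nx_j+1>0$. So $\sigma$ is surjective, with kernel
$$
\cK=\bigoplus_jH^0(F^*\otimes M_j).
$$
An element $u=(u_j)\in\cK$ corresponds to $G_\lambda=\sum_{j\in S_\lambda}e_j\otimes u_j(y_\lambda)$, and
$$
\Delta_\lambda(u)=\Big(\bigwedge_{j\in S_\lambda}u_j\Big)(y_\lambda).
$$
The formulae for $\cK$ and $\Delta_\lambda$ still make sense when some $y_\lambda$ coincide, and the spaces $\cK$ form a vector bundle over $B^N$. By openness, it is enough to check the assertions on $\Delta$ for one choice of $F$ and of possibly coincident points.

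Give all members of one fan $\Pi$ the same point $p_\Pi$, and choose the points to be otherwise general. (A fan all of whose members were deleted also receives a point.) Let $Z_j$ be the sum of the $p_\Pi$ over the fans with centre $j$. Then $P_j:=M_j(-Z_j)$ has degree $t$. In both (i) and (ii), for any two indices some $J_i$ contains exactly one of them. Moving the point belonging to this $J_i$ shows that the $P_j$ are pairwise non-isomorphic.

Let $v_j$ span $H^0(F^*\otimes P_j)$. After twisting $F$ by a general line bundle of degree $0$, Lemma \ref{indep} shows that any $n$ of the $v_j$ are independent at all the chosen points. Let $u_j$ be the image of $v_j$ in $H^0(F^*\otimes M_j)$, so that $u_j$ vanishes on $Z_j$. We compute $d\Delta$ at $u=(u_j)$. Since $H^1(F^*\otimes P_j)=0$, there is an exact sequence
\begin{equation}\label{filt}
0\to\bigoplus_j\CC u_j\to\cK\to\bigoplus_j(F^*\otimes M_j)|_{Z_j}\to0.
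\end{equation}

Let $S$ belong to a fan with centre $c$ and point $p$. As $u_c(p)=0$, the corresponding determinant vanishes at $u$, and its differential is $\dot u\mapsto\pm\phi_S(\dot u_c(p))$, where
$$
\phi_S(w):=w\wedge\bigwedge_{j\in S\setminus\{c\}}u_j(p).
$$
Index the members of the fan by $i=c-n+1,\dots,c$. The $i$-th member contains $i,\dots,c$ but not $i-1$. Its form therefore vanishes on $u_i(p),\dots,u_{c-1}(p)$ and not on $u_{i-1}(p)$. Hence the $n$ forms of a fan are independent. The forms of all fans of the standard list are thus coordinates on the quotient in \eqref{filt}.

If $S$ is one of the $J_i$ or an added set, its determinant is non-zero at $u$. Its logarithmic derivative in the direction $(\tau_ju_j)$ is $\sum_{j\in S}\tau_j$.

In particular no component of $\Delta$ is identically zero. In case (i), the differentials belonging to the standard list form a basis of $\cK^*$. So $d\Delta$ is surjective if sets have been deleted, and injective if sets have been added. In case (ii), the $i$-th factor of the torus moves the coordinate of $\Delta(u)$ belonging to $J_i$ and no other coordinate. So the differential at $(1,u)$ is surjective.
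\end{proof}

\section{Construction of good configurations}\label{blocks}

We continue to assume $a>n$ and $b=nt-1>n$, and we apply Proposition \ref{key} in three ways.

\begin{prop}\label{coprime}
Suppose $\gcd(a,n)=1$ and let $\nu$ be an integer with $n^2\nu>b$. Let $E$ and $F$ be general bundles of degrees $a$ and $b$ on two general elliptic curves. Then $a\nu$ general pairs $(U(E,x),U(F,y))$ form a good configuration.
\end{prop}

\begin{proof}
The list containing each $I_i$ exactly $\nu$ times is admissible, with $J_i=I_i$ and $x_j=n\nu-t\ge0$. The characteristic functions of the $I_i$ form a circulant matrix with eigenvalues $1+\zeta+\dots+\zeta^{n-1}$, $\zeta^a=1$, and these are non-zero. So Proposition \ref{key}(i) gives a good configuration for $(A_0,E_0)$, with $\nu$ points on each $R_i$. Now deform $(A_0,E_0)$.
\end{proof}

To obtain the exact bound on $g$ we need configurations whose length is not a multiple of $a$. The \emph{balanced sequence} with sum $q\in\ZZ$ is
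$$
\lfloor jq/a\rfloor-\lfloor(j-1)q/a\rfloor\qquad(j\in\ZZ/a).
$$
The sum of $l$ consecutive terms differs from $lq/a$ by less than $1$.

\begin{prop}\label{anyN}
Suppose that either
$$
mN-ab<m\quad\text{and}\quad n^2N-ab\ge a(n^3+n^2),
$$
or $b=(n+1)m$ and $N=(n+1)a$. Then some list of $N$ sets of the form $I_i$ or $I'_i$ gives a good configuration for general $B$, $F$ and $y_\lambda$.
\end{prop}

\begin{proof}
Let $(x_j)$ and $(o_i)$ be the balanced sequences with sums $q:=nN-at$ and $mN-ab$. Note that $a+nq=n^2N-ab$. In the first case $x_j\ge n^2+n-1$ and $o_i<n$. In the second case $x_j=1$ and $o_i=0$.

Start with the standard list for $(x_j)$ which uses only the sets $I_i$. If $mN\ge ab$, delete $o_i$ copies of $I_i$ from fans with centre $i+1$. Otherwise add $-o_i$ copies of $I_i$. The resulting list has $N$ members, and $j$ belongs to $z_j+x_j$ of them, where
$$
z_j=n+\Big(\sum_{I_i\ni j}\ \sum_{c\in I_i}x_c-x_j\Big)-\sum_{I_i\ni j}o_i.
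$$
We have $\sum z_j=nN-q=at$, and we must arrange that $z_j=t$ for all $j$.

If $a=n+1$, the term in brackets equals $(n-1)q$, and $o_i$ is constant because $a$ divides $mN-ab$. So $z_j=t$ already. As $\gcd(a,n)=1$, Proposition \ref{key}(i) applies.

Let $a\ge n+2$. We first choose the $J_i$. Writing $1_S$ for the characteristic function of $S$, consider the determinant with rows $(1-s_i)1_{I_i}+s_i1_{I'_i}$. It has degree at most $1$ in each $s_i$. When all $s_i$ equal $s$, the eigenvalues of the matrix are
$$
1+\zeta+\dots+\zeta^{n-1}+s\zeta^{n-1}(\zeta-1)\qquad(\zeta^a=1),
$$
and these are non-zero for general $s$. So the determinant is non-zero at some point of $\{0,1\}^a$. This gives sets $J_i\in\{I_i,I'_i\}$ with independent characteristic functions.

Replacing $f_i$ copies of $I_i$ by $I'_i$, for each $i$, changes $z_j$ to $z_j+f_{j-n}-f_{j-n+1}$. We therefore solve
$$
f_{j-n+1}-f_{j-n}=z_j-t,\qquad\min_if_i=1.
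$$
The sequence $(z_j-n)$ is a sum of $m$ shifts of $(x_j)$ minus $n$ shifts of $(o_i)$. So any sum of consecutive terms $z_j-t$ has absolute value less than $m+n$. In the first case this gives $f_i\le n^2+n-1\le x_i$. In the second case $z_j=t$ and $f_i=1=x_i$.

Thus $1\le f_i\le x_i$. We can make these $f_i$ replacements using the chosen $J_i$ and the last members of fans with centre $i$. The new list is admissible, and Proposition \ref{key}(i) applies.
\end{proof}

The subspaces $U_{I'_i}$ do not lie on the image of $A_0$. The last assertion of the next proposition will nevertheless allow us to use them. No condition is imposed on $\gcd(a,n)$.

\begin{prop}\label{base}
Let $\nu_i$ $(i\in\ZZ/a)$ be positive integers such that
$$
x_j:=\sum_{I_i\ni j}\nu_i-t\ge0\quad\text{and}\quad\nu_i\le1+\sum_{c\in I_i}x_c
$$
for all $i$ and $j$. For general $(B,F)$ there is a model $(A\cup B,E)$ of type $(a,b)$ and genus $1+\sum\nu_i$, obtained by attaching $(B,F)$ to an elliptic curve $A$, for which $\theta$ is surjective.

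If $x_j\ge l$ for all $j$, we may also require that the subspaces $U(E,p)$ at some $l$ points of $B$ lie in a prescribed non-empty $GL(V)$-invariant Zariski open subset of $\Gr(n,V^*)^l$.
\end{prop}

\begin{proof}
The list containing $I_i$ exactly $\nu_i$ times satisfies the hypotheses of Proposition \ref{key}(ii). Attach $B$ to $A_0$ at $\nu_i$ points of each $R_i$, using a general $u\in\cK$. By Lemma \ref{glue} we obtain $(X,E)$ of type $(a,b)$ with $\Theta$ surjective.

We show that the trace $\ker\Theta\to H^1(\cO_X)$ is surjective. Let $Y:=B\cup\bigcup R_i$. The maps
$$
\Pic^0(X)\to\Pic^0(Y)\to\Pic^0(B)
$$
divide $H^1(\cO_X)$ into three pieces.

The kernel of the first map is $(\CC^*)^a$, with one gluing parameter for each $R'_i$. Each $R'_i$ contains just two nodes, so it provides a group $\CC^*$ of automorphisms of $X$. Pulling back by these preserves $h^0(E)$. Since $\det E$ has degree $1$ on $R'_i$, it changes the corresponding gluing parameter with weight $\pm1$. This accounts for the first piece.

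The kernel of the second map is $\prod_i(\CC^*)^{\nu_i}/\CC^*$. Its tangent space is obtained by varying $u$, by Proposition \ref{key}(ii).

Finally, any deformation of $F$ can be followed by $u$, because $\sigma$ is surjective. This accounts for the third piece. Hence $\theta$ is surjective.

The basis of $V$ dual to $(e_j)$ restricts on $B$ to the sections $u_j$. For $l\le x_j$, twisting $F^*\otimes M_j$ down by $l$ points leaves a stable bundle of positive degree. So the $u_j$ take arbitrary values at $l$ points, and the last requirement holds for general $u$.

Now deform $(A_0,E_0)$, with its marked points, to an elliptic curve with a semistable bundle. The element of $\ker\sigma$ extends, since $\sigma$ is surjective, and the properties just established are open.
\end{proof}

\section{Main Theorem}\label{main}

\begin{theorem}\label{thmrank}
Suppose $n<k\le k'$ and $\min\{g,\beta\}>5n^3k$. On a general curve, $B(n,d,k)$ has a generically smooth component of dimension $\beta$ whose image in $\Pic^d(C)$ has dimension $\min\{g,\beta\}$.
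\end{theorem}

\begin{proof}
By Lemma \ref{smooth} we need a model of genus $g$ and type $(k,k')$, with $\theta$ surjective if $\beta\ge g$ and injective if $\beta<g$.

Put $k'':=\max\{k',5n^3m\}$. If $\beta\ge g$, then $m(g-1)\ge kk''$. If $\beta<g$, then $5n^3k<\beta\le g-1<kk'/m$, so $k''=k'$. Write
$$
k=a+pm,\quad n<a\le n+m,\qquad k''=b_1+\dots+b_s,
$$
where
$$
b_1=(2na+1)m,\qquad b_3=\dots=b_s=(n+1)m,
$$
and $s\in\{2,\dots,n+1\}$ is chosen so that $b_2\equiv-1\pmod n$. All the $b_l$ are then $\equiv-1\pmod n$, and
\begin{equation}\label{btwo}
\frac{k''-b_2}m\le2n^3+3n^2-2n,\qquad\frac{b_2}m\ge n^3+n^2+2n(n-1)^2.
\end{equation}
Let $F_l$ be a general bundle of degree $b_l$ on a general elliptic curve $B_l$, and put $W_l:=H^0(F_l)$.

The construction depends on integers $N_0,\dots,N_p$. If $\beta\ge g$, take
$$
N_0=\lceil ab_2/m\rceil,\qquad N_1=\dots=N_p=b_2.
$$
If $\beta<g$, allow any $N_0$ with
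\begin{equation}\label{range}
a(b_2+n^3+n^2)/n^2\le N_0\le ab_2/m,
\end{equation}
and for $i\ge1$ allow $N_i=b_2$ or $N_i=m\nu\le b_2$ with $n^2\nu>b_2$. Every configuration used below has excess $\ge0$ in the first case and $\le0$ in the second. So Lemma \ref{glue} preserves the required property of $\theta$.

\smallskip
\emph{Step 1: a model of type $(a,k'')$.} Proposition \ref{anyN} gives a good configuration of length $N_0$ for $F_2$, by \eqref{btwo} and \eqref{range}, and one of length $(n+1)a$ for each $F_l$ with $l\ge3$. They involve at most $2a$ different subspaces of $V^*$. They all remain good when these subspaces vary in a non-empty invariant open set $\Omega\subset\Gr(n,V^*)^{2a}$.

Apply Proposition \ref{base} to $F_1$ with all $\nu_i=2na+1$. Then $x_j=2a$, so we get a model of type $(a,b_1)$ and $2a$ points of $B_1$ whose subspaces lie in $\Omega$. Its map $\theta$ is surjective, and hence bijective, since $h^1(\ad E)=m\sum\nu_i=ab_1$. Replace each of the $2a$ points by as many distinct nearby points as are needed, and attach $B_2,\dots,B_s$ there by Lemma \ref{glue}. This gives a model $(X,E)$ of type $(a,k'')$.

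\smallskip
\emph{Step 2: a model of type $(k,k'')$.} Pass to $E^\vee:=\omega_X\otimes E^*$, and put $W:=H^0(E^\vee)$. By \eqref{hone} there is an exact sequence
\begin{equation}\label{wseq}
0\to\bigoplus_{l\ge2}W_l^*\to W^*\to W_1^*\to0.
\end{equation}
For a smooth point $y\in B_l$ with $l\ge2$ we have $U(E^\vee,y)=U(F_l,y)$. For $y\in B_1$, the subspace $U(E^\vee,y)$ projects isomorphically onto $U(F_1,y)$.

For $1\le i\le p$ take a general elliptic curve $A_i$ with a general bundle of degree $m$. Pair general points of $A_i$ with $N_i$ general points of $B_2$ and with $b_l$ general points of $B_l$ for each $l\ne2$. For each $l$ separately, the configuration in $W_l^*$ is good by Proposition \ref{coprime}. Indeed, for length $b_l$ we apply it to the degrees $(b_l,m)$ with $\nu=1$, and for length $m\nu$ to the degrees $(m,b_2)$.

Split \eqref{wseq} and scale its first term by a factor tending to $0$. The whole configuration in $W^*$ then tends to the direct sum of these good configurations. Their excesses have the same sign, so the direct sum is good, and hence so is the whole configuration. Lemma \ref{glue} now allows us to attach $A_1,\dots,A_p$ in turn. Each attachment leaves $W$ and the subspaces $U(E^\vee,y)$ unchanged, and raises $h^1(E^\vee)$ by $m$. Dualising again, we have a model of type $(k,k'')$ and genus
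\begin{equation}\label{genus}
g_0=1+\frac{k(k''-b_2)}m+N_0+\dots+N_p.
\end{equation}

\smallskip
\emph{Step 3: the case $\beta\ge g$.} Here $g_0=1+\lceil kk''/m\rceil\le g$. We first lower $k''$ to $k'$. Since $k',b_2>n$, we can write $k'=\sum b'_l$ with $0\le b'_l\le b_l$ and $b'_1\equiv-1\pmod n$. Replace $E^\vee$ by the subsheaf obtained from $b_l-b'_l$ general elementary transformations on each $B_l$. By \eqref{wseq} these impose independent conditions on $W$, so the new bundle $E$ has type $(k,k')$. A general elementary transform of a general bundle is general. So the restrictions to the $B_l$ are still semistable, and that to $B_1$ is stable.

The map $\theta$ stays surjective. Indeed, its dual
$$
H^0(E)\otimes H^0(E^\vee)\to H^0\big(\omega_X\otimes(\End E/\cO_X)\big)
$$
is, away from finitely many points, a restriction of the previous injective map.

Finally attach $g-g_0$ elliptic tails. On a tail meeting the curve at $y$, use a semistable bundle whose twist by $\cO(-y)$ has no cohomology. This does not change $H^0(E)$ or $H^1(E)$, and $\theta$ remains surjective.

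\smallskip
\emph{Step 4: the case $\beta<g$.} We must choose the $N_i$ so that $g_0=g$. By \eqref{btwo}, the interval \eqref{range} has length at least $2a(n-1)^2/n\ge m$. Consecutive allowed values of each other $N_i$ differ by at most $m$. So \eqref{genus} takes every integer value between its minimum and its maximum. The maximum is $1+\lfloor kk'/m\rfloor\ge g$.

The least $\nu$ with $n^2\nu>b_2$ satisfies $m\nu\le b_2$, because $b_2\ge n^2m$. For the smallest choices we therefore have
$$
n^2N_0-ab_2<a(n^3+n^2)+n^2,\qquad n^2N_i-mb_2\le mn^2\quad(i\ge1).
$$
Together with \eqref{btwo}, this gives
$$
n^2(g_0-1)+1-kk'\le k(3n^3+4n^2-2n)+n^2\le5n^3k<\beta.
$$
So the minimum is less than $g$, which completes the proof.
\end{proof}

\begin{theorem}\label{thmmain}
Suppose $n<k\le k'$ and
$$
(n^2-1)(g-1)\ge kk'.
$$
Suppose also $g>5n^3k$; this is automatic if $g>25n^8$ or $k'\ge5n^5$. Then $\widetilde B(n,L,k)\ne\emptyset$ for every $C$ and every $L$ of degree $d$. For general $C$ and $L$, the locus $B(n,L,k)$ has a generically smooth component of dimension $\beta-g$.
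\end{theorem}

\begin{proof}
The displayed inequality gives $k<n\sqrt{g-1}$ and $g>kk'/n^2$. So either of the two alternative conditions implies $g>5n^3k$. The statement for general $C$ and $L$ follows from Theorem \ref{thmrank} and generic smoothness. The relative moduli space of semistable bundles is proper \cite{si}, and $h^0$ is upper semicontinuous. This gives the statement for all $C$ and $L$.
\end{proof}

If $\gcd(n,d)=1$, the conclusion is that $B(n,L,k)\ne\emptyset$ for all $C$ and $L$.

\begin{cor}\label{corsub}
Suppose $n<k\le k'$ and $5n^3k<\beta<g$. For any curve $C$, every closed subvariety of $\Pic^d(C)$ of dimension $g-\beta$ contains a point $L$ with $\widetilde B(n,L,k)\ne\emptyset$.
\end{cor}

\begin{proof}
On the Jacobian of a very general curve, every Hodge class is a multiple of a power of the theta class \cite[Section 17.5]{bl}. The closure of the image in Theorem \ref{thmrank} therefore represents a positive multiple of the $(g-\beta)$-th power of this class. Specialise it to $C$. We obtain an effective cycle in the same class, which meets every subvariety of dimension $g-\beta$ because the theta class is ample. By properness, $\widetilde B(n,L,k)\ne\emptyset$ at each point $L$ of this cycle.
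\end{proof}

\section{Further results for small $n$ and $k$}\label{small}

We first return to the case treated in \cite{lns}.

\begin{prop}\label{ranktwo}
If $n=2$ and $d$ is odd, the conclusions of Theorem \ref{thmmain} hold whenever $k,k'\ge3$ and $3(g-1)\ge kk'$.
\end{prop}

\begin{proof}
Write $\{k,k'\}=\{a,b\}$ with $b=2t-1$ odd, and let $(\nu_i)$ be the balanced sequence with sum $g-1$. Then $\nu_i\ge\lfloor b/3\rfloor\ge1$ and $x_j=\nu_{j-1}+\nu_j-t\ge\lfloor2b/3\rfloor-t\ge0$. Moreover
$$
1+x_i+x_{i+1}-\nu_i=\nu_{i-1}+\nu_i+\nu_{i+1}-b\ge0.
$$
Now apply Proposition \ref{base} and Lemma \ref{smooth}, and specialise as before.
\end{proof}

The remaining examples concern the hypotheses of Theorem \ref{thmmain}. For the first two, let $C$ be general and $E$ semistable, and suppose that $H^0(E)\otimes\cO\to E$ is not injective. Choose a subspace $V$ of minimal dimension $r+1$ on which injectivity fails. It generates a subsheaf $E'$ of rank $r$. Every element of $\bigwedge^rV$ is decomposable, so minimality shows that $\bigwedge^rV\to H^0(\det E')$ is injective. By the classical Brill-Noether theorem \cite[Chapter V]{acgh},
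\begin{equation}\label{slope}
h^0(\det E')\ge r+1\qquad\text{and}\qquad\frac dn\ge\frac{\deg E'}r\ge1+\frac g{r+1}.
\end{equation}

\begin{ex}
Let $k=n+1$. Then $\beta-g=(n+1)(d-g-n)$. Suppose $d<g+n$ and $E\in\widetilde B(n,L,k)$. By \eqref{slope} we must have $r=n$, so $h^0(L)\ge n+1$. This fails for general $L$. Hence $\widetilde B(n,L,n+1)=\emptyset$ for general $C$ and $L$ whenever $\beta<g$.
\end{ex}

\begin{ex}
Let $k=n$. Then $\beta\ge g$ as soon as $d\ge n+(g-1)/n$. If $d<g$ and $L$ is general, then $h^0(L)=0$, so any $n$ sections of $E$ are generically dependent. Thus $r<n$, contradicting \eqref{slope}. So $\widetilde B(n,L,n)=\emptyset$ for general $C$ and $L$ whenever $d<g$.

For $1\le k<n$ and $d=-1$, the locus is empty by semistability, although
$$
\beta-g=(n^2-1-nk)(g-1)-k(k+1)
$$
is positive for large $g$. So the hypothesis $k>n$ cannot be weakened.
\end{ex}

\begin{ex}
Let $g\ge5$, $n=2g$, $d=2n-1$ and $k=n+2$. Then $k'>k$ and $\beta-g=g-5\ge0$. By a theorem of Mercat \cite{me}, a stable bundle with $n<d<2n$ satisfies $h^0\le n+(d-n)/g$, and here this is less than $n+2$. As $\gcd(n,d)=1$, we get $\widetilde B(n,L,k)=\emptyset$ for all $C$ and $L$. So a lower bound on the genus is needed in Theorem \ref{thmmain}, and it must grow at least linearly with $n$. We do not know the optimal bound.
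\end{ex}

\end{document}
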